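# Smooth norms extend from subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Banach space that has separable dual or is reflexive. We prove that every equivalent Fréchet smooth norm on a closed subspace $Y$ extends to an equivalent Fréchet smooth norm on $X$. Uniformly smooth norms extend in the same way in superreflexive spaces. For separable $X$, all Gâteaux smooth norms on $Y$ have Gâteaux smooth extensions if and only if all operators from $Y$ into $C(K)$-spaces extend to $X$. The method also solves the Whitney problem for convex $C^1$ extension of 1-jets from arbitrary subsets of a Hilbert space, and of any space with a dual LUR norm.

## 1. Introduction

All spaces are real Banach spaces, subspaces are closed, and "norm" means "equivalent norm". A norm is *Fréchet (Gâteaux) smooth* if it is Fréchet (Gâteaux) differentiable away from $0$. LUR stands for locally uniformly rotund.

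Every norm $p$ on a subspace $Y\subset X$ extends to a norm on $X$, for example $x\mapsto\inf_{y\in Y}(p(y)+C\|x-y\|)$ with $C$ large. It is a classical problem of renorming theory to decide which properties of $p$ an extension can keep; see [DGZ, Section II.8]. Our main subject is the following case.

> **Problem.** Suppose that $X^*$ is separable. Does every Fréchet smooth norm on a subspace of $X$ extend to a Fréchet smooth norm on $X$?

For separable $X$ the hypothesis is necessary, since otherwise $X$ has no Fréchet smooth norm at all. To my knowledge the problem has remained open, even for separable reflexive spaces.

### Previous results

- Rotund and LUR norms extend if $X/Y$ is separable (John and Zizler [JZ]) or if $Y$ is reflexive (Fabian [Fa]).
- In 1989 Zizler [Zi] found a Gâteaux smooth norm on a subspace of $C[0,1]$ with no Gâteaux smooth extension; see also [DGZ, Theorem II.8.3].
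- Fry [Fr] gave a criterion for extending a uniformly smooth norm in a superreflexive space and applied it in particular settings.
- If $X^*$ is separable, every $C^1$ function on a subspace has a $C^1$ extension (Azagra, Fry and Keener [AFK]; see [JS] for nonseparable spaces). These constructions use partitions of unity and do not preserve convexity.
- The 1-jets having a convex $C^1$ extension were characterized by Azagra and Mudarra for arbitrary subsets of $\mathbb R^n$ [AM2] and for compact subsets of Hilbert space [AM3]. Noncompact closed subsets of Hilbert space are left open in [AM3]. Sharp Lipschitz constants are known for compact subsets of superreflexive spaces and for arbitrary subsets of $\mathbb R^n$; see Mudarra [Mu] and the references there.

### New results

A class of norms on $X$ is *dense* if every norm on $X$ is a limit of norms in the class, uniformly on bounded sets.

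**Theorem A.** *Suppose that the Fréchet smooth norms on $X$ are dense. This holds whenever $X$ has a norm whose dual is LUR, in particular if $X^*$ is separable or $X$ is reflexive. Then every Fréchet smooth norm $p$ on a subspace $Y$ extends to a Fréchet smooth norm $P$ on $X$.*

*Moreover, given any norm $N$ on $X$ extending $p$ and any $\varepsilon>0$, one can arrange that $(1-\varepsilon)N\le P\le(1+\varepsilon)N$.*

Taking $Y=\{0\}$ shows that density is necessary for the second assertion. I do not know whether the first assertion holds in every nonseparable space that has a Fréchet smooth norm.

**Theorem B.** *If $X$ is superreflexive, both assertions of Theorem A hold with "uniformly smooth" in place of "Fréchet smooth".*

The next theorem identifies the exact obstruction behind Zizler's example.

**Theorem C.** *For a subspace $Y$ of a separable space $X$, the following are equivalent.*

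1. *Every Gâteaux smooth norm on $Y$ extends to a Gâteaux smooth norm on $X$.*
2. *There is a $w^*$-$w^*$ continuous map $\sigma:B_{Y^*}\to X^*$ with $\sigma(y^*)|_Y=y^*$.*
3. *Every bounded operator from $Y$ into a space $C(K)$ extends to a bounded operator from $X$ into $C(K)$.*

The equivalence of (2) and (3) is due to Zippin [Zp]. What is new is their equivalence with (1).

Finally, let $E\subset X$ be any nonempty set, and let $f:E\to\mathbb R$ and $G:E\to X^*$. Put
$$a_y(x)=f(y)+G(y)(x-y)\qquad(y\in E,\ x\in X).$$
The closed convex envelope of $f$ is
$$\check f(x)=\sup\{a(x): a\text{ is continuous and affine on }X,\ a\le f\text{ on }E\}.$$

**Theorem D.** *Suppose that $X$ has a norm whose dual is LUR. There is a convex $F\in C^1(X)$ with $F=f$ and $F'=G$ on $E$ if and only if the following hold.*

- **(W1)** *$a_y(z)\le f(z)$ for all $y,z\in E$.*
- **(W2)** *$\sup_{y\in E}a_y(x)<\infty$ for all $x\in X$.*
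- **(W3)** *If $x\in X$, $y_k\in E$ and $a_{y_k}(x)\to\check f(x)$, then $(G(y_k))$ converges in norm.*

*If in addition the given norm of $X$ is uniformly smooth and $G$ is bounded, one can arrange that $\operatorname{Lip}(F)=\sup_E\|G\|$.*

**Corollary E.** *Suppose that $X$ has a norm whose dual is LUR. A convex $C^1$ function on a subspace $Y$ has a convex $C^1$ extension to $X$ if and only if it has a continuous convex extension. This is always the case when $X/Y$ is separable.*

### The method

The starting point is an idea of Azagra, Ferrera, Gómez-Gil and Mudarra [AFGM]. They extend a function by the supremum of prescribed affine functions. They then control its subdifferential through the sequences of these affine functions that asymptotically touch the graph.

We choose the affine functions by a continuous, nonlinear lifting from $Y^*$ to $X^*$. Their supremum is then differentiable, as a function on $X$, at the nonzero points of $Y$. The second step is a gluing lemma that removes all singularities outside $Y$ while preserving convexity and the first-order behaviour on $Y$. It uses the iterated smooth maxima of Azagra [A] (see also [AM1]).

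## 2. Preliminaries

We use the following standard facts; see [DGZ, Chapters I, II, IV and VII].

A finite lower semicontinuous convex function on a Banach space is continuous. A convex function on an open set that is locally bounded above is locally Lipschitz. A continuous convex function $m$ is Gâteaux differentiable at $x$ if and only if $\partial m(x)$ is a singleton. It is Fréchet differentiable at $x$ if and only if
$$m(x+h)+m(x-h)-2m(x)=o(\|h\|).$$
On an open set where $m$ is Gâteaux (Fréchet) differentiable, $m'$ is norm-to-$w^*$ (norm-to-norm) continuous.

A norm is Gâteaux smooth if its dual is strictly convex, and Fréchet smooth if its dual is LUR. It is uniformly smooth if and only if its dual is uniformly convex, and if and only if its derivative exists and is uniformly continuous on its unit sphere.

The space $X$ has a norm with strictly convex dual if $X$ is separable, one with LUR dual if $X^*$ is separable or $X$ is reflexive, and one with uniformly convex dual if $X$ is superreflexive. If $\|\cdot\|_*$ is a dual norm with one of these three properties, then so is $((N^*)^2+\delta\|\cdot\|_*^2)^{1/2}$, for every norm $N$ on $X$ and every $\delta>0$. Hence the corresponding smooth norms are dense.

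The first lemma is the single-valued form of the touching-sequence argument of [AFGM], together with its Fréchet counterpart. For norms it is Šmulyan's criterion. We write $a'$ for the linear part of an affine function $a$.

**Lemma 1.** *Let $\mathcal A$ be a nonempty family of continuous affine functions on $X$ whose supremum $m$ is finite everywhere. Let $x\in X$ and $\xi\in X^*$. Then $m$ is Fréchet (Gâteaux) differentiable at $x$ with derivative $\xi$ if and only if $a_k'\to\xi$ in norm (in $w^*$) for every sequence $a_k\in\mathcal A$ with $a_k(x)\to m(x)$.*

*Proof.* Suppose that $m'(x)=\xi$ and $a_k(x)\to m(x)$. For $t>0$ and $h\in X$,
$$(a_k'-\xi)(h)\le\frac{m(x+th)-m(x)-t\xi(h)}t+\frac{m(x)-a_k(x)}t .$$
In the Fréchet case take the supremum over $\|h\|\le1$. In the Gâteaux case fix $h$ and use $\pm h$. Letting $k\to\infty$ and then $t\to0$ gives the required convergence.

Conversely, assume the condition on sequences. Applied to any one such sequence, it gives $\xi\in\partial m(x)$. Let $0\neq h_k\to0$, where in the Gâteaux case the $h_k$ are multiples of a fixed vector. Choose $a_k\in\mathcal A$ with
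$$a_k(x+h_k)\ge m(x+h_k)-\|h_k\|^2 .$$
Take $r,C>0$ such that $|m|\le C$ on the closed ball $B(x,2r)$. For large $k$ and $\|v\|\le r$ we have
$$a_k'(v)=a_k(x+h_k+v)-a_k(x+h_k)\le2C+1 .$$
Thus $(a_k')$ is bounded, and so $a_k(x)\to m(x)$. Therefore
$$0\le m(x+h_k)-m(x)-\xi(h_k)\le(a_k'-\xi)(h_k)+\|h_k\|^2=o(\|h_k\|).\qquad\blacksquare$$

The second lemma is a variant of the Bartle–Graves theorem. It follows from Michael's theorem [Mi]: a lower semicontinuous map from a metric space to the nonempty closed convex subsets of a Banach space has a continuous selection.

**Lemma 2.** *Let $R:V\to W$ be a bounded linear surjection of Banach spaces, let $C\subset V$ be nonempty and convex, and let $\varepsilon>0$. There is a continuous map $\sigma:R(C)\to V$ with $R\sigma(w)=w$ and $\operatorname{dist}(\sigma(w),C)\le\varepsilon$ for all $w\in R(C)$.*

*Proof.* The set $U=\{v:\operatorname{dist}(v,C)<\varepsilon\}$ is open and convex. For $w\in R(C)$, the set $\Phi(w)=\overline{U\cap R^{-1}(w)}$ is nonempty, closed and convex. If $O\subset V$ is open, then
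$$\{w\in R(C):\Phi(w)\cap O\ne\emptyset\}=R(C)\cap R(U\cap O).$$
This set is relatively open by the open mapping theorem. So $\Phi$ is lower semicontinuous, and any continuous selection of $\Phi$ will do. ∎

## 3. The gluing lemma

In Lemmas 3 and 4, "differentiable" and "smooth" may be read throughout in the Fréchet sense or throughout in the Gâteaux sense.

**Lemma 3.** *Let $m\le g$ be continuous convex functions on an open convex set $\Omega\subset X$, and put $u=g-m$. Suppose that for each $0<t<1$ the convex function $m+tu$ is a uniform limit on $\Omega$ of continuous differentiable convex functions. Then there is a continuous convex function $F$ on $\Omega$ that is differentiable on $\{u>0\}$ and satisfies*
$$m\le F\le m+\min(u,u^2).\tag{1}$$
*If $m$ is differentiable at each point of $\{u=0\}$, then $F$ is differentiable on all of $\Omega$.*

*Proof.* Fix an even convex $\theta\in C^\infty(\mathbb R)$ with $\theta(s)=|s|$ for $|s|\ge1$. For $\delta>0$ define the smooth maximum
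$$\mu_\delta(a,b)=\tfrac12\Big(a+b+\delta\,\theta\Big(\frac{a-b}{\delta}\Big)\Big).$$
It is convex and nondecreasing in each variable, and its first and second derivatives are bounded. Moreover
$$\max(a,b)\le\mu_\delta(a,b)\le\max(a,b)+\delta/2,$$
and $\mu_\delta(a,b)=a$ whenever $a\ge b+\delta$.

Let $t_n=2^{-n}$ for $n\geq 1$. By approximating and subtracting a constant, choose continuous differentiable convex functions $h_n$ with
$$m+t_nu-3t_n^2\le h_n\le m+t_nu-2t_n^2.\tag{2}$$
Define
$$F_1=h_1,\qquad F_n=\mu_{t_n^2}(F_{n-1},h_n),\qquad F=\sup_nF_n .$$
The functions $F_n$ are continuous, convex and differentiable, and they increase with $n$. Since $F_n\ge h_n$ and $h_n\to m$ pointwise, we have $F\ge m$.

By induction,
$$F_n\le\max_{k\le n}\Big(h_k+\frac12\sum_{j=k}^nt_j^2\Big).$$
As $\frac12\sum_{j\ge k}t_j^2\le t_k^2$, it follows from (2) that
$$F\le m+\sup_k(t_ku-t_k^2)\le m+\min(u,u^2).$$
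This proves (1). In particular $F$ is convex and locally bounded above, hence continuous.

Suppose that $u(x)>11t_n$ and $k>n$. Since $t_{k-1}=2t_k$, (2) gives
$$F_{k-1}(x)-h_k(x)\ge h_{k-1}(x)-h_k(x)\ge t_ku(x)-10t_k^2\ge t_k^2 .$$
Hence $F_k(x)=F_{k-1}(x)$. We conclude that
$$F=F_n\quad\text{on the open set }\{u>11t_n\}.\tag{3}$$
So $F$ is differentiable on $\{u>0\}$.

Finally, suppose that $u(x)=0$. Since $u$ is locally Lipschitz, (1) gives $0\le(F-m)(x+h)=O(\|h\|^2)$. Thus $F$ is differentiable at $x$ whenever $m$ is. ∎

**Lemma 4.** *Suppose that the smooth norms on $X$ are dense. Let $q$ be a norm on $X$ that is differentiable, as a function on $X$, at every point of $Y\setminus\{0\}$. For every $\varepsilon>0$ there is a smooth norm $P$ on $X$ with $P=q$ on $Y$ and $q\le P\le(1+\varepsilon)q$.*

*Proof.* The function $d(x)=\inf_{y\in Y}q(x-y)$ is a seminorm with kernel $Y$, and $d\le q$. Put
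$$\Omega=\{q<2\},\qquad m=q^2,\qquad u=\varepsilon d^2,\qquad g=m+u .$$
Each $m+tu$ is the square of a norm, so it is a uniform limit on $\Omega$ of squares of smooth norms. Also, $m$ is differentiable at every point of $Y$, including $0$.

Apply Lemma 3, taking each $h_n$ to be the square of a smooth norm plus a constant. We obtain an even, continuous, differentiable convex function $F$ on $\Omega$ with
$$q^2\le F\le q^2+\varepsilon d^2\le(1+\varepsilon)q^2.\tag{4}$$
Let $P$ be the Minkowski functional of the closed symmetric convex set $D=\{x\in\Omega:F(x)\le1\}$. By (4), $P$ is a norm, $q\le P\le\sqrt{1+\varepsilon}\,q$, and $P=q$ on $Y$.

Let $P(x)=1$. Then $F(x)=1$, and convexity gives $F'(x)(x)\ge F(x)-F(0)=1$. Take $\xi\in\partial P(x)$, so that $\xi(x)=1$ and $\xi\le1$ on $D$. If $F'(x)(h)<0$, then $x+th\in D$ for small $t>0$, and hence $\xi(h)\le0$. It follows that $\xi$ is a multiple of $F'(x)$, and the condition $\xi(x)=1$ determines the multiple. So $P$ is Gâteaux smooth, and
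$$P'(x)=\frac{F'(x)}{F'(x)(x)},\qquad F'(x)(x)\ge1\qquad\text{whenever }P(x)=1.\tag{5}$$

In the Fréchet case $F'$ is norm continuous. By (5) and homogeneity, $P'$ is then norm continuous on $X\setminus\{0\}$, so $P$ is Fréchet smooth. ∎

## 4. Fréchet smooth norms

Let $p$ be a norm on $Y$, let $N$ be a norm on $X$ extending it, and let $0<\varepsilon<1$. Put $B=\{y^*\in Y^*:p^*(y^*)\le1\}$.

A *lifting* is a bounded odd map $\sigma:B\to X^*$ with $\sigma(y^*)|_Y=y^*$. Oddness can always be arranged by passing to $\frac12(\sigma(y^*)-\sigma(-y^*))$, which preserves bounds and continuity. Given a lifting, define
$$s(x)=\sup_{y^*\in B}\sigma(y^*)(x),\qquad q=\max\big(s,(1-\varepsilon)N\big).\tag{6}$$
Then $s$ is a continuous seminorm, $q$ is a norm, and both equal $p$ on $Y$.

**Lemma 5.** *If $p$ is Fréchet smooth and $\sigma$ is norm continuous, then $q$ is Fréchet differentiable, as a function on $X$, at every point of $Y\setminus\{0\}$. If $p$ is Gâteaux smooth and $\sigma$ is $w^*$-$w^*$ continuous, then $q$ is Gâteaux differentiable at these points.*

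*Proof.* Let $y\in Y\setminus\{0\}$, and suppose that $y_k^*\in B$ and $\sigma(y_k^*)(y)\to s(y)$. This says that $y_k^*(y)\to p(y)$. By Lemma 1 in $Y$, we have $y_k^*\to p'(y)$ in the relevant topology. Hence $\sigma(y_k^*)\to\sigma(p'(y))$ in the relevant topology. By Lemma 1 in $X$, $s$ is differentiable at $y$. Since $s(y)>(1-\varepsilon)N(y)$, we have $q=s$ near $y$. ∎

**Proof of Theorem A.** Apply Lemma 2 to the restriction map $R:(X^*,N^*)\to Y^*$ and to $C=\{N^*\le1\}$. By the Hahn–Banach theorem, $R(C)=B$. After taking the odd part, we obtain a norm-continuous lifting with $N^*(\sigma(y^*))\le1+\varepsilon$.

The norm $q$ in (6) therefore satisfies $(1-\varepsilon)N\le q\le(1+\varepsilon)N$. Lemmas 5 and 4 give a Fréchet smooth norm $P$ with $P|_Y=p$ and
$$(1-\varepsilon)N\le P\le(1+\varepsilon)^2N .$$
Since $\varepsilon$ is arbitrary, the theorem follows. ∎

The approximation statement lets us keep rotundity at the same time, by a standard averaging argument.

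**Corollary 6.** *If $X^*$ is separable, every norm $p$ on $Y$ that is both LUR and Fréchet smooth extends to a norm on $X$ with both properties.*

*Proof.* By [JZ], $p$ has an LUR extension $N$. Theorem A gives Fréchet smooth extensions $P_n$ with $|P_n-N|\le N/(n+1)$. Put $P^2=\sum_{n\ge1}2^{-n}P_n^2$. Then $P$ extends $p$. It is Fréchet smooth because the series of derivatives converges uniformly on bounded sets.

Suppose that $2P(x)^2+2P(x_k)^2-P(x+x_k)^2\to0$. Then $(x_k)$ is bounded. The corresponding expressions for the $P_n$ are nonnegative, so each of them tends to $0$. By uniform convergence on bounded sets, so does the expression for $N$. Since $N$ is LUR, $x_k\to x$. ∎

Theorem A has no analogue for higher smoothness, even in $c_0$. The example uses the familiar observation that a second derivative produces a projection (cf. [Zi]).

**Example 7.** *There is a $C^\infty$ smooth norm on a subspace of $c_0$ with no $C^2$ smooth extension to $c_0$.*

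Choose subspaces $H_n\subset\ell_\infty^{k_n}$ of dimension $16^n$ with Euclidean norms satisfying $\|y\|_\infty\le|y|_n\le2\|y\|_\infty$. Let
$$Y=\Big(\sum H_n\Big)_{c_0}\subset\Big(\sum\ell_\infty^{k_n}\Big)_{c_0}=c_0 .$$
Take a $C^\infty$ smooth norm $N_0$ on $c_0$ [DGZ, Chapter V], and put $p(y)^2=N_0(y)^2+\sum_n2^{-n}|y_n|_n^2$ on $Y$.

Suppose that $P$ is a $C^2$ smooth extension of $p$. Let $b$ be half the second derivative of $P^2-N_0^2$ at a nonzero point of $Y$. Then $b$ is a bounded bilinear form on $c_0$, and $b=2^{-n}\langle\cdot,\cdot\rangle_n$ on $H_n\times H_n$. The formula
$$\langle\pi_nx,w\rangle_n=2^nb(x,w)\qquad(w\in H_n)$$
defines a projection of $\ell_\infty^{k_n}$ onto $H_n$ with $\|\pi_n\|\le2^n\|b\|$. But the projection constant of $\ell_2^d$ is at least $c\sqrt d$ for an absolute constant $c>0$ [Ru]. Hence $\|\pi_n\|\ge c\,4^n/2$, a contradiction for large $n$.

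## 5. Uniformly smooth norms

**Proof of Theorem B.** We may assume that $Y\neq\{0\}$. We keep the notation of Section 4, with $p$ uniformly smooth. Choose a uniformly smooth norm $|\cdot|$ on $X$ with $N\le|\cdot|\le(1+\varepsilon)N$. We also write $|\cdot|$ for the associated norms on $X^*$ and $Y^*$.

*Step 1: a uniformly continuous lifting.* For $y^*\in B$ let $\sigma(y^*)$ be the extension of $y^*$ with $|\sigma(y^*)|=|y^*|$. It is unique because $(X^*,|\cdot|)$ is uniformly convex. The map $\sigma$ is odd, and $\sigma(y^*)(x)\le|x|\le(1+\varepsilon)N(x)$.

Let $y_k^*,z_k^*\in B$ with $y_k^*-z_k^*\to0$. Along any subsequence on which $|y_k^*|$ converges, say to $r$, both $|\sigma(y_k^*)|$ and $|\sigma(z_k^*)|$ tend to $r$, and
$$|\sigma(y_k^*)+\sigma(z_k^*)|\ge|y_k^*+z_k^*|\to2r .$$
Uniform convexity gives $\sigma(y_k^*)-\sigma(z_k^*)\to0$. So $\sigma$ is uniformly continuous.

Define $s$ and $q$ by (6). Construct $F$ and $P$ as in Lemma 4, taking each $h_n$ to be the square of a uniformly smooth norm plus a constant. Then $P$ is a Fréchet smooth extension of $p$, and $(1-\varepsilon)N\le P\le(1+\varepsilon)^2N$.

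Each $h_n'$ is bounded and uniformly continuous on $\Omega$. By the chain rule and induction, the same is true of each $F_n'$.

*Step 2: uniform estimates near $Y$.* Let $S=\{y\in Y:p(y)=1\}$, and put $J(y)=\sigma(p'(y))$ for $y\in S$. We claim that
$$s(y+h)=1+J(y)(h)+o(|h|)\quad\text{uniformly in }y\in S.\tag{7}$$

Let $y_k\in S$ and $0\ne v_k\to0$. Choose $y_k^*\in B$ with
$$\sigma(y_k^*)(y_k+v_k)\ge s(y_k+v_k)-|v_k|^2 .$$
Then $y_k^*(y_k)\to1$, so $p^*(y_k^*+p'(y_k))\to2$. Since $p^*$ is uniformly convex, $y_k^*-p'(y_k)\to0$. By Step 1, $\sigma(y_k^*)-J(y_k)\to0$. Thus
$$0\le s(y_k+v_k)-1-J(y_k)(v_k)\le(\sigma(y_k^*)-J(y_k))(v_k)+|v_k|^2=o(|v_k|).$$
This proves (7).

The functions $s$ and $N$ are Lipschitz and equal to $1$ on $S$, so $q=s$ within a fixed distance of $S$. Also $d(y+h)\le q(h)$ for $y\in S$. By (4) and (7), there is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that, for all $y\in S$ and all small $h$,
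$$|F(y+h)-1-2J(y)(h)|\le|h|\,\omega(|h|).$$
Apply this at $h$ and at $h+v$, where $|v|=|h|$. Since $F'(y+h)(v)\le F(y+h+v)-F(y+h)$, we get
$$|F'(y+h)-2J(y)|\le3\,\omega(2|h|).\tag{8}$$

*Step 3: conclusion.* Let $P(x_k)=P(z_k)=1$ and $x_k-z_k\to0$. We show that $F'(x_k)-F'(z_k)\to0$. By passing to subsequences, it suffices to treat two cases.

If $\inf_kd(x_k)>0$, then for some fixed $n$ both $x_k$ and $z_k$ eventually lie in $\{u>11t_n\}$. The assertion follows from (3) and the uniform continuity of $F_n'$.

If $d(x_k)\to0$, choose $y_k\in Y$ with $x_k-y_k\to0$. Then $p(y_k)=P(y_k)\to1$, so after normalizing we may assume that $y_k\in S$. By (8), both $F'(x_k)-2J(y_k)$ and $F'(z_k)-2J(y_k)$ tend to $0$.

So $F'$ is uniformly continuous on $\{P=1\}$. It is also bounded there, because $\{P=1\}\subset\{q\le1\}$ and $F$ is convex and bounded on $\{q<2\}$. By (5), $P'$ is uniformly continuous on $\{P=1\}$. ∎

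## 6. Gâteaux smooth norms

**Proof of Theorem C.** We may assume that $Y\ne\{0\}$. A map as in (2) is automatically bounded, since its range is $w^*$-compact.

*(2) ⇔ (3).* We recall Zippin's argument. Given $\sigma$ and an operator $T:Y\to C(K)$ with $\|T\|\le1$, the formula $(\tilde Tx)(k)=\sigma(T^*\delta_k)(x)$ defines a bounded extension. Conversely, if $\tilde T$ extends the canonical embedding $Y\to C(B_{Y^*},w^*)$, put $\sigma(y^*)(x)=(\tilde Tx)(y^*)$.

*(2) ⇒ (1).* Let $p$ be a Gâteaux smooth norm on $Y$. For large $c$, the map $y^*\mapsto c\,\sigma(y^*/c)$ is defined on $B$, and its odd part is a $w^*$-$w^*$ continuous lifting. The Gâteaux smooth norms on the separable space $X$ are dense. Lemmas 5 and 4 now give a Gâteaux smooth extension of $p$.

*(1) ⇒ (2).* We construct one norm whose extendability implies (2). Choose $e\in Y$ and $e^*\in Y^*$ with $e^*(e)=1$, and let $Z=\ker e^*$. Let $(y_n)$ be dense in $B_Y$. On $Y^*$ define
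$$\nu(y^*)^2=\max\big(\|y^*|_Z\|,|y^*(e)|\big)^2+\sum_n4^{-n}y^*(y_n)^2 .$$
This is a strictly convex, $w^*$-lower semicontinuous norm. It is therefore the dual of a Gâteaux smooth norm $p$ on $Y$.

Consider the bounded set $\Lambda=\{y^*:y^*(e)=1,\ \|y^*|_Z\|\le1\}$ and the map
$$v:\Lambda\to Y,\qquad v(y^*)=e+\sum_n4^{-n}y^*(y_n)\,y_n .$$
The series converges uniformly on $\Lambda$, so $v$ is $w^*$-to-norm continuous.

For $y^*\in\Lambda$ we have $\nu(y^*)^2=1+\sum_n4^{-n}y^*(y_n)^2$. Hence, for every $z^*\in Y^*$, the Cauchy–Schwarz inequality gives
$$z^*(v(y^*))=z^*(e)+\sum_n4^{-n}z^*(y_n)y^*(y_n)\le\nu(z^*)\,\nu(y^*),$$
with equality for $z^*=y^*$. Consequently
$$p(v(y^*))=\nu(y^*)\ge1,\qquad p'(v(y^*))=y^*/\nu(y^*).$$

Let $P$ be a Gâteaux smooth extension of $p$, and define
$$\tau(y^*)=P(v(y^*))\,P'(v(y^*))\in X^*\qquad(y^*\in\Lambda).$$
Then $\tau(y^*)|_Y=y^*$. Since $P'$ is norm-to-$w^*$ continuous, $\tau$ is $w^*$-$w^*$ continuous.

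For $y^*\in B_{Y^*}$ the functional $y^*+(1-y^*(e))e^*$ belongs to $\Lambda$, and so does $e^*$. Therefore
$$\sigma(y^*)=\tau\big(y^*+(1-y^*(e))e^*\big)-(1-y^*(e))\,\tau(e^*)$$
satisfies (2). ∎

**Consequences.** Condition (3) is known to hold in the following cases:

- $X=c_0$ and $Y$ is any subspace [LP];
- $X=\ell_r$ with $1<r<\infty$ and $Y$ is any subspace [Zp];
- $X$ is separable and $Y$ is isomorphic to $\ell_1$ [K1].

In each of these cases, every Gâteaux smooth norm on $Y$ has a Gâteaux smooth extension.

On the other hand, Kalton [K2] embedded $\ell_2$ in a separable superreflexive space so that (3) fails. For that pair, all Fréchet smooth norms and all uniformly smooth norms extend with the same smoothness, but some Gâteaux smooth norm does not.

## 7. Convex $C^1$ extension from arbitrary sets

In this section $X$ has a norm whose dual is LUR. By [AM1, Theorem 1.1], every continuous convex function on such a space is a uniform limit on $X$ of convex $C^1$ functions. So the approximation hypothesis of Lemma 3 always holds with $\Omega=X$.

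**Proposition 8.** *Let $m:X\to\mathbb R$ be continuous and convex. Let $M:X\to\mathbb R\cup\{+\infty\}$ be proper, convex and lower semicontinuous, with $m\le M$. There is a convex $F\in C^1(X)$ with $m\le F\le M$ if and only if $m$ is Fréchet differentiable at every point of $\{m=M\}$.*

*Proof.* If $F$ exists and $m(x)=M(x)$, then
$$m(x+h)+m(x-h)-2m(x)\le F(x+h)+F(x-h)-2F(x)=o(\|h\|).$$
This proves necessity.

For sufficiency, fix a continuous affine function $a\le m$ and a point $z$ with $M(z)<\infty$. For $j\ge1$ put $L_j=\|a'\|+j$ and
$$M_j(x)=\inf_{b\in X}\big(M(b)+L_j\|x-b\|\big).$$
These functions are convex. They satisfy $a\le M_j\le M$ and $M_j(x)\le M(z)+L_j\|x-z\|$. Hence
$$g=\sum_{j\ge1}2^{-j}\max(m,M_j)$$
is convex and locally bounded, thus continuous, and $m\le g\le M$.

Suppose that $g(x)=m(x)$. Then $M_j(x)\le m(x)$ for all $j$, so there are points $b_j$ with
$$M(b_j)+L_j\|x-b_j\|\le m(x)+1/j .$$
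The left side is at least $a(x)+j\|x-b_j\|$, so $b_j\to x$. Lower semicontinuity gives $M(x)\le m(x)$.

Thus $\{g=m\}\subset\{M=m\}$, and $m$ is Fréchet differentiable at every point of $\{g=m\}$. Lemma 3 gives a convex $F\in C^1(X)$ with $m\le F\le g\le M$. ∎

**Proof of Theorem D.** *Necessity.* Let $F$ be a convex $C^1$ extension. Then $a_y\le F$ for all $y\in E$, which gives (W1) and (W2). Since $F$ is the supremum of its continuous affine minorants, $F\le\check f$. So if $a_{y_k}(x)\to\check f(x)$, then $a_{y_k}(x)\to F(x)$. Lemma 1, applied to the family of all continuous affine minorants of $F$, shows that $G(y_k)\to F'(x)$ in norm.

*Sufficiency.* Let $m=\sup_{y\in E}a_y$, the minimal extension used in [AFGM]. By (W2) it is continuous and convex. By (W1), $m\le\check f$ on $X$ and $m=\check f=f$ on $E$.

Suppose that $m(x)=\check f(x)$. By (W3), $(G(y_k))$ converges in norm whenever $a_{y_k}(x)\to m(x)$. Interlacing two such sequences shows that the limit does not depend on the sequence. By Lemma 1, $m$ is Fréchet differentiable at $x$.

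Proposition 8 now gives a convex $F\in C^1(X)$ with $m\le F\le\check f$. For $y\in E$ we have $a_y\le F$, with equality at $y$. Hence $F(y)=f(y)$ and $F'(y)=G(y)$.

*The Lipschitz constant.* Suppose that $L=\sup_E\|G\|<\infty$ and that the norm is uniformly smooth, with modulus of smoothness $\rho$. Put
$$M(x)=\inf_{b\in X}\big(\check f(b)+L\|x-b\|\big).$$
Since $m$ is $L$-Lipschitz, $m\le M\le\check f$. The function $M$ is convex and $L$-Lipschitz.

Suppose that $m(x)=M(x)$, and choose $b_j$ with $\check f(b_j)+L\|x-b_j\|\to m(x)$. If a subsequence of $(b_j)$ tends to $x$, then $\check f(x)=m(x)$, and we have seen that $m$ is Fréchet differentiable at $x$.

Otherwise $\|x-b_j\|\ge c>0$ for large $j$. We have $m(x\pm h)\le\check f(b_j)+L\|x-b_j\pm h\|$, and $\rho(t)/t$ is nondecreasing. Therefore
$$\begin{aligned}m(x+h)+m(x-h)-2m(x)&\le L\limsup_j\big(\|x-b_j+h\|+\|x-b_j-h\|-2\|x-b_j\|\big)\\&\le2Lc\,\rho(\|h\|/c)=o(\|h\|).\end{aligned}$$
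So $m$ is Fréchet differentiable at $x$ in this case too.

Proposition 8 gives a convex $F\in C^1(X)$ with $m\le F\le M$. As before, $F$ extends the jet. Every tangent affine function of $F$ lies below the $L$-Lipschitz function $M$, so $\|F'\|\le L$ everywhere. Since $F'=G$ on $E$, we get $\operatorname{Lip}(F)=L$. ∎

**Proof of Corollary E.** Let $f\in C^1(Y)$ be convex, and let $H$ be a continuous convex extension of $f$ to $X$. Let $V$ and $W$ be the Banach spaces of continuous affine functions on $X$ and on $Y$, normed by $|a(0)|+\|a'\|$. Let $R:V\to W$ be restriction, and put $C=\{a\in V:a\le H\}$.

For $y\in Y$ let $b_y\in W$ be the tangent affine function of $f$ at $y$. Any continuous affine function supporting $H$ at $y$ restricts to $b_y$, so $b_y\in R(C)$. Take $\sigma$ from Lemma 2 with $\varepsilon=1$, and let $G(y)$ be the linear part of $\sigma(b_y)$. In the notation of Theorem D with $E=Y$, we then have $a_y=\sigma(b_y)$.

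Condition (W1) holds because $a_y|_Y=b_y\le f$. Condition (W2) holds because $a_y(x)\le H(x)+1+\|x\|$.

For (W3), note that $\check f=f$ on $Y$. Outside $Y$ we have $\check f=+\infty$, as one sees by adding to $a_0$ functionals that vanish on $Y$. So if $a_{y_k}(x)\to\check f(x)$, then (W2) forces $x\in Y$, and $b_{y_k}(x)\to f(x)$. By Lemma 1 in $Y$, $f'(y_k)\to f'(x)$ in norm. Thus $b_{y_k}\to b_x$ in $W$, and the continuity of $\sigma$ gives $G(y_k)\to G(x)$.

Theorem D now provides a convex $C^1$ extension. The converse implication is trivial. Finally, if $X/Y$ is separable, every continuous convex function on $Y$ has a continuous convex extension to $X$ by [BMV]. ∎
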